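\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Prop}[Theorem]{Proposition}
\newtheorem{Cor}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Exa}[Theorem]{Example}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\hU}{\widehat U}
\newcommand{\Mp}{\ensuremath{(\mathrm{M}_p)}}

\title{Power Moments of First Passage Times for Perturbed Random Walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\tau(x)$ be the first time that a perturbed random walk $(S_{n-1}+\eta_n)_{n\ge1}$ exceeds $x$. Alsmeyer, Iksanov and Meiners asked when $\E\tau(x)^p$ is finite.

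For every $p>0$ and every joint law of step and perturbation, we show that $\E\tau(x)^p$ is comparable, with constants depending on $p$ only, to the minimal solution of a linear integral equation on the line. For $p<1$ this leads to a series test. Under regularity assumptions on the perturbation and a weak dependence condition, we obtain explicit necessary and sufficient conditions for positively divergent, negatively divergent and oscillating walks, including at the critical exponent. We also show that no criterion in terms of tails and finitely many moments can hold for all laws.
\end{abstract}

\section{Introduction}

Alsmeyer, Iksanov and Meiners \cite{AIM} studied the first passage time, the number of visits and the last exit time of a perturbed random walk. Their main theorems characterize the finiteness of exponential moments for all three quantities and of power moments for the last two. Power moments of the first passage time are posed as an open problem in \cite[Sect.\;2.4]{AIM}. The present article extends their criteria to this case.

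\subsection{Setup}\label{sec:setup}

Throughout, $(\xi,\eta),(\xi_1,\eta_1),(\xi_2,\eta_2),\ldots$ are i.i.d.\ vectors in $\R^2$ whose components may be dependent. With $S_0:=0$ and $S_n:=\xi_1+\ldots+\xi_n$, the \emph{perturbed random walk (PRW)} is $T_n:=S_{n-1}+\eta_n$, $n\in\N$. Put
\[
\tau(x):=\inf\{n\ge1:T_n>x\},\qquad \tau^*(x):=\inf\{n\ge1:S_n>x\},
\]
and $\tau^*:=\tau^*(0)$. For $p>0$, we study the property
\[
\E\tau(x)^p<\infty\quad\text{for all }x\in\R.\tag{$\mathrm{M}_p$}
\]
This also settles the question for a single level $x$. Indeed, if $\Prob\{\xi<0,\eta\le x\}=0$, then $\tau(x)$ has an exponential moment \cite[Theorem\;2.5(a)]{AIM}. Otherwise $q:=\Prob\{\xi\le-\varepsilon,\eta\le x\}>0$ for some $\varepsilon>0$, and $\E\tau(y)^p\ge q\,\E\tau(y+\varepsilon)^p$ for all $y\ge x$. Then $\E\tau(x)^p<\infty$ is equivalent to \Mp. Accordingly, we make the
\begin{center}
\textbf{Standing Assumption:}\quad $\Prob\{\xi<0\}>0$.
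\end{center}

\subsection{Earlier Work and Related Models}

For an ordinary random walk drifting to $+\infty$, the criterion for $\E(\tau^*)^p<\infty$ is due to Kesten and Maller \cite{KM}. Two partial results for PRW's are given in \cite[Propositions\;2.12 and 2.13]{AIM}: \Mp\ holds if $\E(\tau^*)^p<\infty$, and also if $\xi\ge-c$ a.s.\ and $\lim_{y\to\infty}y\,\Prob\{\eta>y\}>cp$.

The closest later work is by Rashytov \cite{Ras}. He gives necessary and sufficient conditions for a class of PRW's that oscillate although $S_n\to-\infty$. We have had access only to the abstract of that note. Case I of Sect.\;\ref{sec:moderate} should be presumed to overlap with it, and we claim no novelty for the value of the critical exponent in that case. General accounts of PRW's and limit theorems for $\tau(x)$ as $x\to\infty$ can be found in \cite{Iks,IK}.

The case $p=1$ is tied to recurrence of the chain $X_n=\max(X_{n-1}+\xi_n,\eta_n)$, because $\E\tau(x)$ is its mean number of visits to $[-\infty,x]$ when $X_0=-\infty$. This chain and the related random difference equations are studied in \cite{ABI,AI,DHKW,Zer}. Test functions have been used for passage-time moments since Lamperti \cite{Lam}, see also \cite{AsIM}.

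\section{Main Results}

\subsection{Criteria for Arbitrary Laws}

Let $V(y):=\Prob\{\eta>y\}$. Let $U$ be the renewal measure of the weakly ascending ladder heights of $(S_n)$, and $\hU$ that of the moduli of its strictly descending ladder heights. Write $U(y):=U([0,y])$, similarly for $\hU$, and put
\[
J(y):=U(y)\hU(y),\qquad y\ge0.
\]
Up to constants, $J(y)$ is the mean exit time of $(S_n)$ from $[-y,y]$ (Lemma\;\ref{Lem:RW}). Pruitt's estimate of that mean \cite{Pru} therefore gives
\begin{equation}\label{eq:Pruitt}
1/J(y)\asymp\Prob\{|\xi|>y\}+y^{-1}\big|\E[\xi;|\xi|\le y]\big|+y^{-2}\E[\xi^2;|\xi|\le y].
\end{equation}
If $S_n\to\pm\infty$, then $J(y)\asymp J_\pm(y):=y/\E(\xi^\pm\wedge y)$, see \cite{KM}. The corresponding time scale for the PRW is
\[
m(y):=\sup_{d\ge0}\,\min\{J(d),1/V(y-d)\},\qquad y\in\R.
\]
This function is finite, nondecreasing, unbounded and at least $1$. Finally, let
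\[
Kf(y):=\E[f(y-\xi);\eta\le y]\qquad\text{and}\qquad Gf:=\sum_{n\ge0}K^nf.
\]
For $f\ge0$, $Gf$ is the minimal $[0,\infty]$-valued solution of $\phi=f+K\phi$.

\begin{Theorem}\label{Thm:general}
For each $p>0$ there is a constant $C_p$, depending on $p$ only, such that
\[
C_p^{-1}\,Gm^{p-1}(x)\le\E\tau(x)^p\le C_p\,Gm^{p-1}(x),\qquad x\in\R.
\]
In particular, \Mp\ holds iff some Borel function $\phi:\R\to[0,\infty)$ satisfies
\begin{equation}\label{eq:Lyap}
\phi(y)\ge m(y)^{p-1}+\E[\phi(y-\xi);\eta\le y],\qquad y\in\R.
\end{equation}
\end{Theorem}

For $p<1$ it suffices to solve the homogeneous equation, which does not involve $p$. Call $f:\R\to[0,\infty)$ \emph{harmonic} if it is nondecreasing, right-continuous, not identically zero, and satisfies $f=Kf$. Put $b_n:=\inf\{y:m(y)>n\}$, and let $n_0$ be so large that $f(b_{n_0})>0$.

\begin{Theorem}\label{Thm:harmonic}
(a) Let $0<p<1$. If no harmonic function exists, then $(\mathrm M_1)$ holds, and hence so does \Mp. If $f$ is any harmonic function, then \Mp\ holds iff
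\begin{equation}\label{eq:series}
\sum_{n\ge n_0}\frac{n^{p-1}}{f(b_n)}<\infty.
\end{equation}
(b) If $\xi$ is bounded below, then a harmonic function exists, and \Mp\ is equivalent to \eqref{eq:series} for every $p>0$.
\end{Theorem}

A connection between the criteria for $\tau(x)$ and $\tau^*$ in the oscillating case was anticipated in \cite{AIM}. The next result establishes one.

\begin{Cor}\label{Cor:small}
Suppose that $(S_n)$ is not positively divergent and that $\E\,\hU(\eta^+)U(\eta^++\xi^-)<\infty$. Then, for every $p>0$, \Mp\ holds iff $\E(\tau^*)^p<\infty$. For independent $\xi$ and $\eta$, the moment assumption reduces to $\E J(\eta^+)<\infty$.
\end{Cor}

\subsection{Positive Divergence and Dominant Perturbations}

We turn to explicit criteria. Put $m_0(y):=\min\{J(y),1/V(y)\}$ for $y\ge0$. Then
\begin{equation}\label{eq:m0}
m(y)\le Cm_0(y)\le Cm(2y),\qquad y\ge0.
\end{equation}
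For the first inequality, fix $a\ge0$ with $V(-a)>0$ and distinguish $d\le y+a$ from $d>y+a$. For the second, take $d=y$.

Call a nondecreasing function $\ell$ \emph{doubling} if $\ell(2y)\le C\ell(y)$ for $y\ge0$. The function $m_0$ is doubling if $JV$ is bounded, and also if $V$ is regularly or dominatedly varying.

A large negative step makes $\tau(x)$ large unless it comes with a large perturbation. Some of our necessity assertions therefore require that
\[
\Prob\{\xi<-z,\eta\le y_*\}\ge\delta\,\Prob\{\xi<-z\}\quad\text{for all large }z,\tag{D}
\]
for some $\delta>0$ and $y_*\in\R$. This holds if $\xi$ and $\eta$ are independent or positively quadrant dependent, and also if $\xi$ is bounded below.

\begin{Theorem}\label{Thm:jump}
Suppose that $S_n\to+\infty$ a.s., or that $J(y)V(y)\to\infty$.

\noindent(a) \Mp\ holds for all $p<1$.

\noindent(b) Let $p\ge1$ and let $m_0$ be doubling. Then
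\begin{equation}\label{eq:jump}
\E\min\{J(\xi^-),1/V(\xi^-)\}^p<\infty
\end{equation}
implies \Mp. Under {\rm(D)} the two are equivalent.
\end{Theorem}

For example, let $\xi,\eta$ be independent, $0<\E\xi<\infty$, and $V(y)\asymp y^{-\alpha}$ with $\alpha>0$. Then \Mp\ holds iff $\E(\xi^-)^{p\min(\alpha,1)}<\infty$.

\subsection{Moderate Perturbations}\label{sec:moderate}

In this subsection we assume that
\begin{equation}\label{eq:moderate}
(S_n)\text{ is not positively divergent}\quad\text{and}\quad\sup_{y\ge0}J(y)V(y)<\infty.
\end{equation}
Then $m\asymp J$. Under (D), \Mp\ forces $\E J(\xi^-)^p<\infty$ (Lemma\;\ref{Lem:reduce}). So for $p\ge1$ nothing is lost by assuming $\E J(\xi^-)<\infty$. By \eqref{eq:Pruitt} and Lemma\;\ref{Lem:H}, this leaves three cases:
\begin{itemize}
\item[I.] $-\infty<\E\xi<0$. Here $J(y)\asymp y^\kappa$ with $\kappa:=1$.
\item[II.] $\E\xi=0$ and $\E\xi^2<\infty$. Here $J(y)\asymp y^\kappa$ with $\kappa:=2$.
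\item[III.] $\E\xi=0$, $\E\xi^2=\infty$ and $\E J(\xi^-)<\infty$.
\end{itemize}
In each case we define a function $h$ that vanishes on $(-\infty,0)$.

In Cases I and II, let $A_j(y):=\E[(-\xi)^j;|\xi|\le y,\eta\le y]$ and fix $y_0\ge1$ with $\inf_{y\ge y_0}A_\kappa(y)>0$. Put $h:=1$ on $[0,y_0]$. For $y\ge y_0$, define $h$ by
\begin{align}
&h(y)=\exp\int_{y_0}^y\frac{V(z)}{A_1(z)}\,\dd z&&\text{in Case I,}\label{eq:hI}\\
&\tfrac12A_2h''+A_1h'=Vh,\quad h(y_0)=h'(y_0+)=1&&\text{in Case II.}\label{eq:hII}
\end{align}
In Case III, let $H$ be the modulus of the first strictly descending ladder height. Put $h(y):=(U*\psi)(y)=\int_{[0,y]}\psi(y-w)\,U(\dd w)$, where $\psi=1$ on $[0,1]$ and
\begin{equation}\label{eq:hIII}
\psi(y)=1+\int_1^y\frac{\E[h(z-\xi^+);\eta>z]}{\E(H\wedge z)}\,\dd z,\qquad y\ge1.
\end{equation}
This linear Volterra equation has a unique locally bounded solution, which is obtained by iteration.

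\begin{Theorem}\label{Thm:moderate}
Assume \eqref{eq:moderate} and one of Cases I--III. In Case III, assume also that $\xi,\eta$ are independent or that $\E J(\xi^-)^q<\infty$ for some $q>1$.

\noindent(a) Let $p\ge1$. Then
\begin{equation}\label{eq:test}
\int_1^\infty\frac{J(z)^p\,\E h(\xi^-\wedge z)}{z\,h(z)}\,\dd z<\infty
\end{equation}
implies \Mp. Under {\rm(D)} the two are equivalent.

\noindent(b) Let $p>0$. Then \Mp\ implies
\begin{equation}\label{eq:test0}
\int_1^\infty\frac{J(z)^p}{z\,h(z)}\,\dd z<\infty.
\end{equation}
The two are equivalent if
\begin{equation}\label{eq:star}
\int_1^\infty\frac{J(z)\,\E[h(\xi^-);\xi^->z]}{z\,h(z)}\,\dd z<\infty.
\end{equation}
\end{Theorem}

For $p>1$ and under (D), the extra assumption in Case III is no restriction, since one may take $q=p$. Thus, for $p>1$ and under (D), we have an explicit criterion for \emph{every} step law, provided that either $JV$ is bounded, or $JV\to\infty$ and $V$ is dominatedly varying.

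\begin{Cor}\label{Cor:exponent}
In Case I or II, suppose that $y^\kappa V(y)\to s\in[0,\infty)$, and put
\[
\theta:=\frac{s}{|\E\xi|}\quad\text{in Case I},\qquad
\theta:=\frac{1+\sqrt{1+8s/\E\xi^2}}4\quad\text{in Case II}.
\]
If $p\ge1$, assume {\rm(D)}.

\noindent(a) If $p>\theta$, then \Mp\ fails.

\noindent(b) If $p<\theta$, then \Mp\ holds iff $\E(\xi^-)^{\kappa p}<\infty$.

\noindent(c) If $p=\theta$, then \Mp\ is equivalent to \eqref{eq:test} when $p\ge1$, and to \eqref{eq:test0} when $p<1$.
\end{Cor}

\begin{Exa}
Let $\xi,\eta$ be independent, $\E\xi=-1$, $\E|\xi|\log^+|\xi|<\infty$, and $V(y)=p/y+\beta/(y\log y)$ for large $y$. Then $h(y)\asymp y^p(\log y)^\beta$. Hence \Mp\ holds iff $\beta>1$ and $\E(\xi^-)^p\log^+\xi^-<\infty$.
\end{Exa}

\subsection{Limitations and Open Problems}

Theorems\;\ref{Thm:general} and \ref{Thm:harmonic}(a) hold for all laws, but they involve solutions of integral equations. One would prefer a universal moment condition like those in \cite[Theorems\;2.9 and 2.10]{AIM}. Part (a) below rules this out. Parts (b) and (c) show that the hypotheses of Theorem\;\ref{Thm:jump}(b) cannot be omitted.

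\begin{Prop}\label{Prop:nogo}
(a) Let $p>0$, and let $\xi,\xi'$ have any two distinct laws on $\{-1,0,1,\ldots\}$ with negative means. There is an $\eta$, independent of both, such that \Mp\ holds for exactly one of $(\xi,\eta)$ and $(\xi',\eta)$.

\noindent(b) If $0<\E\xi<\infty$ and $\eta=\xi^-$, then \Mp\ holds for all $p$, although \eqref{eq:jump} is equivalent to $\E(\xi^-)^p<\infty$.

\noindent(c) For each $p>2$ there are independent $\xi,\eta$ with $0<\E\xi<\infty$ such that \eqref{eq:jump} holds and \Mp\ fails.
\end{Prop}

In (a), the two laws may have bounded support and share any prescribed number of moments. A universal criterion must still tell them apart.

Our explicit criteria do not exhaust the regular cases. In particular, it remains open to evaluate \eqref{eq:series} under \eqref{eq:moderate} when $\E J(\xi^-)=\infty$ and Corollary\;\ref{Cor:small} does not apply. It is also open to find explicit criteria for $p\ge1$ under natural dependence structures that violate (D).

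\subsection{Notation and Overview}

We write $\E[X;B]:=\E X\1_B$. The relation $f\asymp g$ means that $f/g$ is bounded away from $0$ and $\infty$ for large arguments. The positive constants $c,C$ may change from line to line.

Sect.\;\ref{sec:killed} views $\tau(x)$ as the lifetime of a killed random walk and estimates its occupation measure. The main results are proved in Sect.\;\ref{sec:proofs}. The appendix collects the facts on ordinary random walks that we need.

\section{Killed Random Walks}\label{sec:killed}

Put $Y_n:=x-S_n$. Then $\tau=\tau(x)$ is the first $n$ with $\eta_n>Y_{n-1}$, and we regard $(Y_n)$ as killed at that time. The killed walk has transition operator $K$, and $Gf(x)=\int f\,\dd G_x$, where
\[
G_x(B):=\sum_{n\ge0}\Prob\{Y_n\in B,\tau>n\}.
\]
A walk started lower stays lower and is killed no later. Let $\rho_R:=\inf\{n\ge0:Y_n\ge R\}$ and $u_x(R):=\Prob\{\rho_R<\tau\}$. The latter is nondecreasing in $x$.

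\subsection{The Time Scale}

\begin{Lemma}\label{Lem:scale}
There is an absolute constant $C$ such that, for all $x,y\in\R$ and $t>0$,
\begin{gather}
\Prob\{\tau(y)\le t\}\le Ct/m(y),\label{eq:a}\\
G_x((-\infty,y])\le Cm(y)\quad\text{and}\quad G_x\{m\le t\}\le Ct.\label{eq:b}
\end{gather}
\end{Lemma}

\begin{proof}
Let $\Theta(d):=\inf\{n:|S_n|>d\}$. By Lemma\;\ref{Lem:RW}(c),
\[
\Prob\{\tau(y)\le t\}\le\Prob\{\Theta(d)\le t\}+tV(y-d)\le Ct/J(d)+tV(y-d).
\]
Optimizing over $d$ gives \eqref{eq:a}.

For \eqref{eq:b}, let $d:=\min\{z\ge0:J(z)\ge2m(y)\}$ and $v:=V(y-d)$. The definition of $m$ gives $1/v\le m(y)$. Since $\int V\,\dd G_x=\Prob\{\tau<\infty\}\le1$, we obtain $G_x((-\infty,y-d])\le m(y)$. It remains to treat $I:=(y-d,y]$ when $d>0$. In this case $J(2d)\le16J(d/2)\le32m(y)$.

Let $\nu:=\inf\{n:\eta_n>y-d\}$. As $1/J(d)\le v$, we have $\Prob\{\nu\wedge\Theta(d)\le t\}\le Cvt$ for all $t$. Hence, by Wald's identity,
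\[
\Prob\{\nu\le\Theta(d)\}=v\,\E(\nu\wedge\Theta(d))\ge c
\]
with an absolute $c>0$. Now split the path of $(Y_n)$ into cycles of two phases each. The first phase lasts until the walk is below $y-2d$. Its expected number of visits to $I$ is at most $J(2d)$, by Lemma\;\ref{Lem:RW}(b). The second phase lasts until the walk has moved by more than $d$ from where that phase began. It contains no visit to $I$, and it kills the walk with conditional probability at least $c$. Thus $G_x(I)\le J(2d)/c\le Cm(y)$.

The second bound in \eqref{eq:b} follows from the first, because $\{m\le t\}$ is a half-line or empty.
\end{proof}

\begin{Lemma}\label{Lem:reduce}
(a) \Mp\ holds for $(\xi,\eta)$ iff it holds for $(\xi,\eta^+)$.

\noindent(b) Assume {\rm(D)} and \Mp, and put $\phi_p(y):=\E\tau(y)^p$. Then $\E\phi_p(x+\xi^-)<\infty$ for all $x$. In particular, $\E m(\xi^-)^p<\infty$.
\end{Lemma}

\begin{proof}
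(a) For $y\ge0$, the passage time for $(\xi,\eta^+)$ is $\tau(y)\wedge(\tau^*(y)+1)$. So one direction is clear. For the other, fix $x\ge0$ and $a\ge0$ with $V(-a)>0$. The stopping time $\beta:=\tau(x)\wedge\tau^*(x+a)$ then has a finite $p$th moment. Iterating it cuts $((\xi_n,\eta_n))_{n\ge1}$ into i.i.d.\ blocks of lengths $\beta_1,\beta_2,\ldots$ At the end of each block, the walk started at $x$ is dead or below $-a$. Let $\nu$ be the first $j\ge2$ such that block $j$ begins with a perturbation exceeding $-a$. Then $\tau(x)\le\sum_j\beta_j\1_{\{\nu\ge j\}}$. Since $\beta_j$ is independent of $\{\nu\ge j\}$, the $p$th moments of the summands decay geometrically.

(b) Let $x\ge y_*$ and let $z$ be large. Since $\phi_p$ is nondecreasing, (D) gives $\phi_p(x)\ge K\phi_p(x)\ge\delta\,\E[\phi_p(x+\xi^-);\xi^->z]$. Moreover, $\phi_p\ge cm^p$ by \eqref{eq:a}.
\end{proof}

\subsection{Almost Harmonic Functions}

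In this subsection $\eta\ge0$, so the walk is killed one step after entering $(-\infty,0)$. The strong Markov property at $\rho_k$ and Lemma\;\ref{Lem:RW}(b) give
\begin{equation}\label{eq:unit}
G_x([k,k+1))\le C\,U(k)\,u_x(k),\qquad x\ge0,\ k\in\N_0.
\end{equation}
We estimate $u_x$ by means of a function that is harmonic up to a summable error. This device is familiar from the study of chains with asymptotically zero drift, see \cite{DKW}. Here the error only has to be small on average, so $V$ need not be smooth. Write $\zeta:=-\xi$.

\begin{Lemma}\label{Lem:gauge}
Let $h$ be nondecreasing, doubling and unbounded, with $h=0$ on $(-\infty,0)$ and $h(0)\ge1$. Put
\[
\Delta(y):=\E[h(y+(\zeta\wedge y));\eta\le y]-h(y),\qquad
\varepsilon_k:=\frac{U(k)}{h(k)}\sup_{k\le y<k+1}|\Delta(y)|,
\]
and $\Lambda(z):=\E h(\xi^-\wedge z)$. Assume that $\sum_{k\ge0}\varepsilon_k<\infty$.

\noindent(a) There are $x_0,c>0$ with $u_x(k)\ge c\,h(x\wedge k)/h(k)$ for all $x\ge x_0$, $k\in\N$.

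\noindent(b) If $\sum_kU(k)\Lambda(k)/h(k)<\infty$, then $u_x(k)=O(\Lambda(k)/h(k))$ for each $x\ge0$.

\noindent(c) If $\sum_kU(k)\E[h(\zeta);\zeta>k]/h(k)<\infty$, then $u_x(k)=O(1/h(k))$ for each $x\ge0$.
\end{Lemma}

\begin{proof}
Let $R\ge x\ge0$ with $R\in\N$, and put $h_R:=h(\cdot\wedge2R)$. On $(-\infty,0)$ we have $Kh_R=h_R=0$. On $[0,R)$ we have $Kh_R-h_R=\Delta+\Gamma$, where
\[
0\le\Gamma(y):=\E[h_R(y+\zeta)-h(2y);\zeta>y,\eta\le y]\le C\,\E[h(\zeta\wedge R);\zeta>y].
\]
The function $h_R$ is bounded, and $\E(\rho_R\wedge\tau)<\infty$ by \eqref{eq:b}. So Dynkin's formula applies:
\[
\E[h_R(Y_{\rho_R});\rho_R<\tau]=h(x)+\E\sum_{n<\rho_R\wedge\tau}(Kh_R-h_R)(Y_n).
\]
Put $v_x(k):=h(k)u_x(k)$. The left side lies between $v_x(R)$ and $Cv_x(R)$. By \eqref{eq:unit}, there is a $C_0$ independent of $x$ and $R$ such that
\begin{align}
v_x(R)&\le h(x)+C_0\sum_{k<R}\Big(\varepsilon_k+\frac{U(k)}{h(k)}\E[h(\zeta\wedge R);\zeta>k]\Big)v_x(k),\label{eq:up}\\
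C_0v_x(R)&\ge h(x)-C_0\sum_{k<R}\varepsilon_kv_x(k).\label{eq:low}
\end{align}
Part (c) follows from \eqref{eq:up} and the discrete Gronwall inequality. So does (b), because $w:=v_x/\Lambda$ satisfies
\[
w(R)\le h(x)+C_0\sum_{k<R}\big(\varepsilon_k+U(k)\Lambda(k)/h(k)\big)w(k).
\]

For (a), use dominated convergence to choose an integer $x_0$ such that $\Prob\{\xi<0,\eta\le x_0\}>0$ and
\[
C_0\sum_k\varepsilon_k\,h(k\wedge x)\le h(x)/2\quad\text{for all }x\ge x_0.
\]
Given $R\ge x_0$, let $x$ minimize the positive ratio $u_x(R)/h(x)$ over the integers in $[x_0,R]$. For $x<k<R$, the strong Markov property and minimality give
\[
u_x(R)\ge u_x(k)u_k(R)\ge v_x(k)\,u_x(R)/h(x).
\]
Hence $v_x(k)\le h(k\wedge x)$ for all $k<R$, and \eqref{eq:low} yields $u_x(R)/h(x)\ge1/(2C_0h(R))$. By minimality this holds for all integers $x\in[x_0,R]$. Monotonicity and doubling complete the proof.
\end{proof}

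\section{Proofs of the Main Results}\label{sec:proofs}

\subsection{Proofs of the Criteria for Arbitrary Laws}

\begin{proof}[Proof of Theorem\;\ref{Thm:general}]
Put $A:=\sum_{n<\tau}m(Y_n)^{p-1}$, so that $\E A=Gm^{p-1}(x)$. The last assertion follows from the first, because \eqref{eq:Lyap} implies $\phi\ge Gm^{p-1}$.

\smallskip\noindent\underline{Case 1:} $p\ge1$. By \eqref{eq:a}, $\E\tau(y)^{p-1}\ge c_pm(y)^{p-1}$. Since $\tau^p\ge\sum_{n<\tau}(\tau-n)^{p-1}$, the Markov property gives $\E\tau^p\ge c_p\E A$.

For the converse we use a good-$\lambda$ argument in the manner of \cite{Bur}. Let $\delta>0$. On $\{\tau>2n\}$, either $m(Y_k)\le\delta n$ for at least half of the $k\in[n,2n)$, or $A\ge\delta^{p-1}n^p/2$. Applying \eqref{eq:b} at time $n$ and Markov's inequality, we get
\[
\Prob\{\tau>2n\}\le2C\delta\,\Prob\{\tau>n\}+\Prob\{A\ge\delta^{p-1}n^p/2\}.
\]
Take $\delta:=2^{-p-2}/C$. Then $\Sigma_N:=\sum_{j=0}^N2^{jp}\Prob\{\tau>2^j\}$ satisfies $\Sigma_N\le1+\Sigma_N/2+C_p\E A$. As $A\ge1$, it follows that $\E\tau^p\le C_p\E A$.

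\smallskip\noindent\underline{Case 2:} $p<1$. The set $\{m\le t\}$ is empty for $t<1$. For $t\ge1$, applying \eqref{eq:b} at time $\lceil t\rceil$ gives
\[
G_x\{m\le t\}\le\E(\tau\wedge\lceil t\rceil)+Ct\,\Prob\{\tau>\lceil t\rceil\}\le C\,\E(\tau\wedge t).
\]
Integration against $t^{p-2}\dd t$ yields $\E A\le C_p\E\tau^p$.

Conversely, let $\E A<\infty$. We first check that $\tau<\infty$ a.s. Put $Z_n:=\max_{k\le n}|S_k|$. By Lemma\;\ref{Lem:RW}(a),(c), the sequence $J(Z_n)/n$ is tight. By \eqref{eq:m0}, so is $m(x+Z_n)/n$. On $\{\tau=\infty\}$ we have $A\ge n\,m(x+Z_n)^{p-1}$, and this bound tends to infinity in probability. So $\tau<\infty$ a.s., and therefore $\tau^p\le\sum_{n<\tau}(\tau-n)^{p-1}$. By \eqref{eq:a},
\[
\E\tau(y)^{p-1}\le\int_0^\infty t^{p-2}\min\{1,Ct/m(y)\}\,\dd t=C_pm(y)^{p-1}.
\]
The Markov property now gives $\E\tau^p\le C_p\E A$.
\end{proof}

\begin{proof}[Proof of Theorem\;\ref{Thm:harmonic}]
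Put $g_n(y):=\E(\tau(y)\wedge n)$. Since $Kg_n=g_{n+1}-1$, we have $0\le g_n-Kg_n\le1$. Fix $x$ and $\varepsilon>0$ with $q:=\Prob\{\xi\le-\varepsilon,\eta\le x\}>0$. Every nondecreasing $\phi\ge0$ with $K\phi\le\phi$ satisfies
\begin{equation}\label{eq:Harnack}
\phi(y+\varepsilon)\le\phi(y)/q,\qquad y\ge x.
\end{equation}
In particular, $f(x)>0$ for every harmonic $f$.

\smallskip\noindent\emph{Existence.} Suppose that $(\mathrm M_1)$ fails, so that $g_n(x)\to\infty$. By \eqref{eq:Harnack} and Helly's theorem, $f_n:=g_n/g_n(x)$ converges pointwise along a subsequence to a finite nondecreasing $f$ with $f(x)=1$. Along this subsequence $Kf_n\to f$ as well. Bounded convergence on $\{\xi\ge-M\}$ gives $f=Kf+\pi$, where
\[
\pi(y):=\lim_{M\to\infty}\lim_n\E[f_n(y-\xi);\eta\le y,\xi<-M]
\]
is nonnegative and nondecreasing. Hence $1\ge G\pi(x)\ge\pi(z)G_x([z,\infty))$ for all $z$. The total mass of $G_x$ is $\E\tau(x)=\infty$, so $G_x([z,\infty))=\infty$ by \eqref{eq:b}. Thus $\pi=0$. By dominated convergence, the right-continuous version of $f$ is harmonic.

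\smallskip\noindent``\eqref{eq:series}$\Rightarrow$\Mp'' for any $p>0$. The sequence $f(Y_n)\1_{\{\tau>n\}}$ is a nonnegative martingale. So the killed walk reaches $\{m>2^j\}$ with probability at most $f(x)/f(b_{2^j})$. By \eqref{eq:b}, for large $j$,
\[
G_x\{2^j<m\le2^{j+1}\}\le C2^j/f(b_{2^j}).
\]
Hence \eqref{eq:series} gives $Gm^{p-1}(x)<\infty$, and Theorem\;\ref{Thm:general} applies.

\smallskip\noindent``\Mp$\Rightarrow$\eqref{eq:series}'' for $p<1$. We adapt the comparison of return sequences and wandering rates from infinite ergodic theory \cite[Sect.\;3.8]{Aar}. Let $X_k:=\max(X_{k-1}+\xi_k,\eta_k)$. Reversing the order of the first $k$ vectors shows that
\[
\Prob\{X_k\le y\mid X_0=z\}=\Prob\{\tau(y)>k,\ y-S_k\ge z\}.
\]
The equation $f=Kf$ implies $f(-\infty)=0$, and it says that the $\sigma$-finite measure with distribution function $f$ is invariant for $(X_k)$. Start the chain from this measure, and let $L_n$ be the mass of the event that it visits $(-\infty,x]$ before time $n$. Count the visits to $(-\infty,x]$ before time $n$ and the visits to $(-\infty,y]$ before time $2n$. The strong Markov property at the first visit to $(-\infty,x]$, together with \eqref{eq:b}, gives
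\begin{align*}
nf(x)&\le L_n\,g_n(x),\\
2nf(y)&\ge L_n\sum_{k<n}\Prob\{\tau(y)>k,\ y-S_k\ge x\}\ge L_n\big(g_n(y)-Cm(x)\big).
\end{align*}
Consequently,
\begin{equation}\label{eq:wander}
g_n(y)\le Cm(x)+2g_n(x)f(y)/f(x).
\end{equation}
For $y>b_n$ we have $g_n(y)\ge cn$ by \eqref{eq:a}. Letting $y\downarrow b_n$, we obtain $1/f(b_n)\le Cg_n(x)/n$ for large $n$. Since $\sum_nn^{p-2}g_n(x)\le C\,\E\tau(x)^p$, \eqref{eq:series} follows.

\smallskip\noindent\emph{Part (b).} Let $\xi\ge-a$. The function $y\mapsto u_y(R)/u_x(R)$ satisfies $K\phi\le\phi$, with equality on $(-\infty,R)$. Letting $R\to\infty$ and using \eqref{eq:Harnack}, Helly's theorem and bounded convergence, we obtain a harmonic function. For any harmonic $f$ and $R\ge x$, optional stopping gives $f(x)\le f(R+a)u_x(R)$. By \eqref{eq:a} and \eqref{eq:Harnack}, for large $n$,
\[
\Prob\{\tau(x)>cn\}\ge u_x(b_n+1)/2\ge c'/f(b_n).
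\]
So \Mp\ implies \eqref{eq:series} for every $p>0$.
\end{proof}

\begin{proof}[Proof of Corollary\;\ref{Cor:small}]
By Lemma\;\ref{Lem:reduce}(a) we may take $\eta\ge0$. Put $U(y):=0$ for $y<0$. Lemma\;\ref{Lem:H}(a) gives $\E U(y-\xi)=U(y)$ for $y\ge0$. In particular $\E U(\xi^-)<\infty$, which proves the last assertion by subadditivity of $U$. It also follows that
\[
r(y):=U(y)-KU(y)=\E[U(y-\xi);\eta>y]\,\1_{\{y\ge0\}}\ge0.
\]
So $K^nU$ decreases to a solution $f=U-Gr$ of $f=Kf$. By Lemma\;\ref{Lem:RW}(b),
\[
Gr(x)\le\int_{[0,x]}\E[\hU(\eta)U(\eta+\xi^-);\eta>x-w]\,U(\dd w)=o(U(x)),
\]
because $U([x-M,x])=o(U(x))$ for each fixed $M$. Hence $f$ is harmonic and $f/U\to1$.

Since $\E J(\eta)<\infty$, we have $m\asymp J$. For the pair $(\xi,0)$, the function $U$ is harmonic and $m=J$ on $[0,\infty)$. Convergence of \eqref{eq:series} is unaffected by bounded factors in $f$ or $m$, so the case $p<1$ follows.

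For $p\ge1$ we have $\E(\tau^*)^p=\infty$. If $(\mathrm M_1)$ held, then \eqref{eq:a} and \eqref{eq:wander} would give $cJ(y)\le\E\tau(y)\le CU(y)$ for large $y$. This contradicts $\hU(\infty)=\infty$.
\end{proof}

\subsection{Proof of the Criterion for Positive Divergence and Dominant Perturbations}

\begin{proof}[Proof of Theorem\;\ref{Thm:jump}]
Necessity in (b) follows from Lemma\;\ref{Lem:reduce}(b) and \eqref{eq:m0}. If $S_n\to+\infty$, then $\E\tau^*<\infty$, and (a) follows from \cite[Proposition\;2.12]{AIM}.

For the remaining assertions we use a doubling function $\ell\ge m_0$ such that
\begin{equation}\label{eq:ell}
\E[\ell(\xi^-)^p;\xi^->y]=o(\ell(y)^{p-1}),
\end{equation}
and such that $\ell=o(J)$ if $JV\to\infty$. In (b), take $\ell:=m_0$. In (a), where now $m_0=o(J)$, take
\[
\ell(y):=\sup_{z\ge0}m_0(z)\min\{1,J(y)/J(z)\}.
\]
This function is doubling and $o(J)$. By Lemma\;\ref{Lem:RW}(c), $\ell(2z)\Prob\{\xi^->z/2\}\to0$. Hence $\Prob\{\xi^->y,\ell(\xi^-)>t\}=o(1)/\max\{t,\ell(y)\}$ as $y\to\infty$, uniformly in $t>0$. Integration against $t^{p-1}\dd t$ gives \eqref{eq:ell}.

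Choose $D$ with $\ell(3y)^p\le D\ell(y)^p$ for all $y\ge0$. Fix $L\ge1$, and put $n=n(y):=\lceil L\ell(y)\rceil$ and $Z:=\max_{0\le k\le n}(-S_k)$. Then $\varepsilon(y):=\Prob\{Z>y\}\to0$. If $S_n\to+\infty$, this holds because $\inf_kS_k>-\infty$. Otherwise it follows from $\varepsilon(y)\le Cn/J(y)$.

Stopping $(-S_k)$ when it first exceeds $z$, as in Hoffmann-J{\o}rgensen's inequality \cite{HJ}, we get
\[
\Prob\{Z>3z\}\le n\Prob\{\xi^->z\}+\varepsilon(y)\Prob\{Z>z\},\qquad z\ge y.
\]
So $\varphi(z):=(\ell(z)^p\wedge M)\1_{\{z>y\}}$ satisfies $\E\varphi(Z/3)\le n\E\varphi(\xi^-)+\varepsilon(y)\E\varphi(Z)$. Also $\varphi(Z)\le D\ell(y)^p\1_{\{Z>y\}}+D\varphi(Z/3)$. For large $y$ we may solve for $\E\varphi(Z)$ and let $M\to\infty$. By \eqref{eq:ell}, this gives
\[
\E[\ell(Z)^p;Z>y]=o(\ell(y)^p).
\]
On the other hand, \eqref{eq:b} and \eqref{eq:m0} give
\[
\Prob\{\tau(y)>n,Z\le y\}\le G_y((-\infty,2y])/n\le C/L,
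\]
with $C$ independent of $L$. If $L$ is large enough, then for all large $y$,
\begin{equation}\label{eq:block}
\E[\ell(y+Z)^p;\tau(y)>n(y)]\le\ell(y)^p/2.
\end{equation}

Now start from a large $y_0$. Let block $j\ge0$ consist of the next $n(y_j)$ vectors, let $Z^{(j)}$ be the version of $Z$ for that block, and put $y_{j+1}:=y_j+Z^{(j)}$. Let $B_j$ be the event that a walk started at $y_j$ survives block $j$. The original walk enters block $j$ at a position not above $y_j$. Therefore
\[
\tau(y_0)\le\sum_{j\ge0}n(y_j)\1_{B_0\cap\ldots\cap B_{j-1}}.
\]
By \eqref{eq:block}, the $p$th moment of the $j$th summand is $O(2^{-j})$. This proves \Mp.
\end{proof}

\subsection{Proofs of the Criteria for Moderate Perturbations}

By Lemma\;\ref{Lem:reduce}(a) we may take $\eta\ge0$. This changes neither $h$ nor the hypotheses. By Lemma\;\ref{Lem:H}(b), $J(y)\asymp yU(y)$.

In Case I, $h$ is bounded iff $\E\eta<\infty$. If so, then $T_n\to-\infty$ a.s., so that \Mp, \eqref{eq:test} and \eqref{eq:test0} all fail. We exclude this situation.

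\begin{Lemma}\label{Lem:verify}
Under the assumptions of Theorem\;\ref{Thm:moderate}, $h$ satisfies the assumptions of Lemma\;\ref{Lem:gauge}.
\end{Lemma}

\begin{proof}
Every $\varepsilon_k$ is finite. So it suffices to sum $E_R:=\sum_{R\le k<2R}\varepsilon_k$ over large $R=2^i$. The highest derivative of $h$ or $\psi$ is defined pointwise by the respective equation.

\smallskip\noindent\underline{Cases I and II.} Here $V(y)\le Cy^{-\kappa}$ and $U(y)\asymp y^{\kappa-1}$, and $A_\kappa$ has bounded variation and a positive limit. In Case I it follows at once that $w(y):=yh'(y)/h(y)$ is bounded.

In Case II, $A_1(\infty)=0$, and the variation of $A_1$ on $[y,\infty)$ is at most
\[
\E[|\xi|;|\xi|\vee\eta>y]\le\big(\E[\xi^2;|\xi|\vee\eta>y]\,\Prob\{|\xi|\vee\eta>y\}\big)^{1/2}=o(1/y).
\]
By \eqref{eq:hII}, $h'(y)\exp\int_{y_0}^y2A_1/A_2$ is nondecreasing as long as $h>0$. Hence $h'>0$ throughout, and $h'(z)\le C(y/z)^{1/2}h'(y)$ for $y_0\le z\le y$. Taking $z=y_0$ shows that $h$ is unbounded. Integrating over $z$ shows that $\liminf w>0$. Moreover,
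\begin{equation}\label{eq:Riccati}
yw'=2y^2V/A_2+(1+o(1))w-w^2,
\end{equation}
so $w$ is bounded.

In both cases, therefore, $h$ is doubling and $|h^{(j)}(y)|\le Ch(y)/y^j$ for $j\le\kappa$. Solve $\sum_{j=1}^\kappa A_jh^{(j)}/j!=Vh$ for $h^{(\kappa)}$ and use the product rule for variations. This shows that the variation of $h^{(\kappa)}$ on $[R/2,4R]$ is at most $Ch(R)/R^\kappa$. Now
\[
\Delta(y)=\E[h(y+(\zeta\wedge y))-h(y);\eta\le y]-\sum_{j=1}^\kappa A_j(y)h^{(j)}(y)/j!.
\]
Let $\omega(y,t)$ be the variation of $h^{(\kappa)}$ on $[y-t,y+t]$. Taylor's formula gives
\[
|\Delta(y)|\le\E[|\xi|^\kappa\omega(y,|\xi|);|\xi|\le y/2]+Ch(y)\Prob\{|\xi|>y/2\}.
\]
Each point lies in at most $2t+2$ of the intervals $[k-t,k+1+t]$. Hence
\[
E_R\le CR^{-1}\E[|\xi|^\kappa(1+|\xi|);|\xi|\le R]+CR^\kappa\Prob\{|\xi|>R/2\}.
\]
This is summable over $R=2^i$, because $\E|\xi|^\kappa<\infty$.

\smallskip\noindent\underline{Case III.} The function $\psi$ is nondecreasing, so $\psi(y/2)U(y/2)\le h(y)\le\psi(y)U(y)$. By \eqref{eq:hIII}, $\psi'(y)\le CV(y)U(y)\psi(y)\le C\psi(y)/y$. Thus $\psi$ and $h\asymp\psi U$ are doubling. Also $h\ge U$ is unbounded.

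Apply Lemma\;\ref{Lem:H}(a) to $\psi(\cdot\wedge2y)$. Its convolution with $U$ equals $h$ on $(-\infty,2y]$ and is at most $\psi(2y)U(\cdot)$ everywhere. For $y\ge1$ we obtain
\[
\E h(y+(\zeta\wedge y))-h(y)=\int_0^y\Prob\{H>s\}\psi'(y+s)\,\dd s-e_1(y),
\]
where $0\le e_1(y)\le\psi(2y)\E[U(2\zeta);\zeta>y]$. By \eqref{eq:hIII},
\[
\E[h(y+(\zeta\wedge y));\eta>y]=\psi'(y)\int_0^y\Prob\{H>s\}\,\dd s+e_2(y),
\]
where $e_2(y):=\E[h(y+(\xi^-\wedge y))-h(y);\eta>y]$. Subtracting,
\[
\Delta(y)=\int_0^y\Prob\{H>s\}\big(\psi'(y+s)-\psi'(y)\big)\,\dd s-e_1(y)-e_2(y).
\]
On $[R,4R]$, the supremum and the variation of $z\mapsto h(z-\xi^+)\1_{\{\eta>z\}}$ are at most $2h(4R)\1_{\{\eta>R\}}$. So the variation of $\psi'$ there is at most $C\psi(R)/R$. Counting overlaps as before, both for $\psi'$ and for the increments of $h$ in $e_2$, we get
\begin{align*}
E_R\le{}&\frac CR\int_0^{2R}(1+s)\Prob\{H>s\}\,\dd s+CR\,\E[U(\zeta);\zeta>R]\\
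&+CU(R)\,\E[1+(\xi^-\wedge R);\eta>R].
\end{align*}
The first two terms are summable over $R=2^i$, because $\E H<\infty$ and $\E J(\xi^-)<\infty$. If $\xi$ and $\eta$ are independent, the third term is $O(1/R)$. Suppose instead that $\E J(\xi^-)^q<\infty$ with $q>1$. Splitting at $\xi^-=R^{1-\gamma}$ bounds the third term by
\[
CR^{-\gamma}+CJ(R)J(R^{1-\gamma})^{-q}\le CR^{-\gamma}+CR^{2\gamma-(1-\gamma)(q-1)}.
\]
This is summable for small $\gamma>0$.
\end{proof}

\begin{proof}[Proof of Theorem\;\ref{Thm:moderate}]
Put $W(x):=\sum_{k\ge1}J(k)^pu_x(k)/k$. We claim that
\begin{equation}\label{eq:W}
cW(x)\le\E\tau(x)^p\le C(1+W(x)),\qquad x\ge0.
\end{equation}
The upper bound follows from Theorem\;\ref{Thm:general} and \eqref{eq:unit}, since $m(k)\asymp J(k)\asymp kU(k)$. For the lower bound, \eqref{eq:a} applied at time $\rho_k$ gives $\Prob\{\tau(x)>cJ(k)\}\ge u_x(k)/2$. Moreover, $\sum_{k:\,cJ(k)<t}J(k)^p/k\le Ct^p$, again because $J(k)\asymp kU(k)$.

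Now (b) follows from \eqref{eq:W} and Lemma\;\ref{Lem:gauge}(a),(c). If $p\ge1$, then \eqref{eq:test} implies the hypothesis of Lemma\;\ref{Lem:gauge}(b), and hence $W(x)<\infty$. Conversely, assume (D) and \Mp. Lemmas\;\ref{Lem:reduce}(b) and \ref{Lem:gauge}(a) give
\[
\infty>\E W(x_0+\xi^-)\ge c\sum_{k\ge1}\frac{J(k)^p\,\E h(\xi^-\wedge k)}{k\,h(k)},
\]
which is \eqref{eq:test}.
\end{proof}

\begin{proof}[Proof of Corollary\;\ref{Cor:exponent}]
We have $w(y)=yh'(y)/h(y)\to\kappa\theta$. In Case I this is clear from \eqref{eq:hI}. In Case II it follows from \eqref{eq:Riccati}, because $w$ is bounded away from $0$ and $\infty$, and $2s/\E\xi^2+w-w^2$ has the sign of $2\theta-w$ for $w>0$. So $h$ is regularly varying of index $\kappa\theta$, and \eqref{eq:test0} fails for $p>\theta$.

If $\theta<1$, Fubini's and Karamata's theorems bound the integral in \eqref{eq:star} by $C(1+\E(\xi^-)^\kappa)$. Theorem\;\ref{Thm:moderate}(b) then gives all assertions.

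Let $\theta\ge1$. If $p<1$, replace $\eta$ by $\lambda\eta$, where $\lambda\in(0,1)$ is chosen to make the new exponent lie in $(p,1)$. This only increases $\tau(x)$, so \Mp\ holds. If $p\ge1$, apply Theorem\;\ref{Thm:moderate}(a). For $p<\theta$, Karamata's theorem gives
\[
\int_1^\infty z^{\kappa p-1}\frac{h(y\wedge z)}{h(z)}\,\dd z\asymp y^{\kappa p},
\]
so \eqref{eq:test} is then equivalent to $\E(\xi^-)^{\kappa p}<\infty$.
\end{proof}

\subsection{Construction of the Counterexamples}

\begin{proof}[Proof of Proposition\;\ref{Prop:nogo}]
(a) Primes refer to $\xi'$. Let $\sigma:=\inf\{n:S_n=-1\}$ and $z(v):=\E(1-v)^\sigma$. The function $z$ is continuous and strictly decreasing on $(0,1)$, and conditioning on the first step gives $\E z(v)^\xi=1/(1-v)$. As the laws differ, $z$ and $z'$ cannot agree on an interval. By symmetry we may assume that $\mathcal V:=\{v\le1/2:z(v)<z'(v)\}$ accumulates at $0$.

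We choose $v_1>v_2>\ldots\to0$ in $\mathcal V$ and integers $0=r_0<r_1<\ldots$, and let $\eta\ge0$ have $V=v_i$ on $[r_{i-1},r_i)$. For $r\in\N$,
\[
u_0(r)=\prod_{y=0}^{r-1}\E\prod_{n<\sigma}\big(1-V(y-S_n)\big),
\]
which depends only on the values of $V$ below $r$. Suppose that $v_1,\ldots,v_i$ and $r_0,\ldots,r_{i-1}$ have been chosen, and provisionally put $V=v_i$ on $[r_{i-1},\infty)$. The factors above are positive and tend to $z(v_i)$ as $y\to\infty$. So $u_0(r)^{1/r}\to z(v_i)$, and likewise $u_0'(r)^{1/r}\to z'(v_i)$.

Fix $w\in(z(v_i),z'(v_i))$. Take $v_{i+1}\in\mathcal V$ small and put $r_i:=\lceil p\log v_{i+1}/\log w\rceil$. Then $w\,v_{i+1}^p\le w^{r_i}\le v_{i+1}^p$. If $v_{i+1}$ is small enough, it follows that
\[
u_0(r_i)\le2^{-i}v_{i+1}^p\qquad\text{and}\qquad u_0'(r_i)\ge i\,v_{i+1}^p.
\]

Once the killed walk has reached $r_i$, the time until it reaches $r_{i+1}$ or dies is dominated by a geometric variable with parameter $v_{i+1}$. So $\tau(0)$ is a sum of terms whose $p$th moments are $O(2^{-i})$, and $\E\tau(0)^p<\infty$.

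The primed walk drifts upward. After reaching $r_i$, it never goes below $r_i$ with a positive probability that does not depend on $i$. On that event it survives $\lceil1/v_{i+1}\rceil$ further steps with probability at least $c$. Hence $\E\tau'(0)^p\ge c\,u_0'(r_i)v_{i+1}^{-p}\ge ci$ for every $i$.

\smallskip\noindent(b) Here $m(y)\asymp m_0(y)\asymp y$. Let $p>1$. By dominated convergence,
\[
z^{1-p}\big(\E[((z-\xi)^+)^p;\xi\ge-z]-z^p\big)\to-p\,\E\xi<0\qquad(z\to\infty).
\]
So $\phi(y):=1+L((y+a)^+)^p$ satisfies \eqref{eq:Lyap} for $y\ge0$ if $a$ and $L$ are large. For $y<0$ we have $K\phi(y)=0$ and $m(y)=1$, so \eqref{eq:Lyap} holds there too.

\smallskip\noindent(c) Put $r_0:=0$, $r_1:=4$ and $r_{i+1}:=r_i^p$ for $i\ge1$. Let $\Prob\{\xi=-r_i\}=2^{-i}/r_i$ for $i\ge1$, and place the remaining mass at $2$. Then $\E\xi\ge1/2$. Let $\eta\ge0$ have $V=r_i^{-1/p}$ on $[3r_{i-1}/2,3r_i/2)$. Then $m_0(r_i)^p\le r_i$, so \eqref{eq:jump} holds. Taking $d=r_i/2$ shows that $m(2r_i)\ge cr_i$. On the event that the first two steps equal $-r_i$ and $\eta_1=\eta_2=0$, the walk is alive at $2r_i$. By \eqref{eq:a}, $\E\tau(0)^p\ge c\,4^{-i}r_i^{p-2}\to\infty$.
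\end{proof}

\section{Appendix: Auxiliary Results}

We use two classical facts \cite[Sect.\;XII.2 and XVIII.3]{Fel}. Let $\sigma:=\inf\{n\ge1:S_n<0\}$ and $\sigma^+:=\inf\{n\ge1:S_n\ge0\}$. The duality lemma states that
\begin{equation}\label{eq:dual}
U=\E\sum_{n<\sigma}\1_{\{S_n\in\cdot\}},\qquad\hU=\E\sum_{n<\sigma^+}\1_{\{-S_n\in\cdot\}}.
\end{equation}
The Wiener--Hopf factorization states that
\begin{equation}\label{eq:WH}
1-\E e^{is\xi}=\big(1-\E[e^{isS_{\sigma^+}};\sigma^+<\infty]\big)\big(1-\E[e^{isS_\sigma};\sigma<\infty]\big).
\end{equation}
Part (b) of the next lemma is Spitzer's formula \cite[\S19]{Spi}. For L\'evy processes, the product of the two renewal functions is compared with exit times in \cite{Grz}.

\begin{Lemma}\label{Lem:RW}
(a) $U([a,a+y])\le U(y)$, and likewise for $\hU$. Hence $J(\lambda y)\le\lceil\lambda\rceil^2J(y)$ for $\lambda>0$. Also $1\le J(y)\to\infty$.

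\noindent(b) For $y\ge0$ and Borel $\phi\ge0$,
\[
\E\sum_{n<\tau^*(y)}\phi(y-S_n)=\int_{[0,y]}U(\dd w)\int\phi(y-w+s)\,\hU(\dd s).
\]
For $z\ge0$, this is at most $J(z)$ if $\phi=\1_{[0,z]}$, and at most $\hU(1)U(z+1)$ if $\phi=\1_{[z,z+1]}$.

\noindent(c) Let $\Theta(y):=\inf\{n:|S_n|>y\}$. There is an absolute constant $C$ such that $\Prob\{\Theta(y)\le t\}\le Ct/J(y)$ for all $y\ge0$, $t>0$. Moreover, $\E\Theta(y)\asymp J(y)$.
\end{Lemma}

\begin{proof}
(a) These are standard properties of renewal measures. At least one of the two ladder height processes is proper, so $J$ is unbounded.

(b) Decompose the path at its weakly ascending ladder epochs and use \eqref{eq:dual}. For the two bounds, note that only $w\ge y-z$, respectively $w\ge y-z-1$, contributes, and apply (a).

(c) By right-continuity we may take $y>0$. Let $X\in[0,\infty]$ have renewal function $U_X$. Wald's identity for the increments truncated at $y$ gives
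\begin{equation}\label{eq:Wald}
y\le U_X(y)\,\E(X\wedge y)\le2y.
\end{equation}
So for $|s|\le2/y$,
\[
|1-\E[e^{isX};X<\infty]|\le2\,\E(X\wedge y)/y\le4/U_X(y).
\]
By \eqref{eq:WH}, $|1-\E e^{is\xi}|\le16/J(y)$ for these $s$. The truncation inequality for characteristic functions yields
\[
\Prob\{|S_n|\ge y\}\le\frac y2\int_{-2/y}^{2/y}|1-\E e^{isS_n}|\,\dd s\le\frac{32n}{J(y)}.
\]
Etemadi's inequality \cite[Theorem\;22.5]{Bil} states that $\Prob\{\max_{k\le n}|S_k|\ge3y\}\le3\max_{k\le n}\Prob\{|S_k|\ge y\}$. Together with (a), this proves the first claim, and hence $\E\Theta(y)\ge cJ(y)$. Finally, $\E\Theta(y)\le J(2y)$ by (b).
\end{proof}

\begin{Lemma}\label{Lem:H}
Suppose that $(S_n)$ is not positively divergent, and let $H:=-S_\sigma$.

\noindent(a) If $\psi\ge0$ is bounded and vanishes on $(-\infty,0)$, then $h:=U*\psi$ satisfies
\[
\E h(y-\xi)-h(y)=\E\psi(y+H)-\psi(y).
\]
(b) If $\E J(\xi^-)<\infty$, then $\E H<\infty$. Consequently, $J(y)\asymp yU(y)$ and $-\infty<\E\xi\le0$.
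\end{Lemma}

\begin{proof}
(a) By \eqref{eq:dual}, $h(y)=\E\sum_{n<\sigma}\psi(y-S_n)$. Hence $\E h(y-\xi)=\E\sum_{n<\sigma}\psi(y-S_{n+1})$, and the difference telescopes.

(b) By \eqref{eq:dual},
\[
\E\hU(H)=\int\E[\hU(\xi^--w);\xi^->w]\,U(\dd w)\le\E J(\xi^-)<\infty.
\]
Put $a(y):=\E(H\wedge y)$. Both $a(y)$ and $y/a(y)$ are nondecreasing. So \eqref{eq:Wald} gives $(H\wedge y)/a(y)\le H/a(H)\le\hU(H)$. The left side has mean one, so dominated convergence rules out $a(y)\to\infty$. Thus $\E H<\infty$, and $\hU(y)\asymp y$ by \eqref{eq:Wald}. Since $H\ge\xi_1^-$, we also have $\E\xi^-<\infty$. Finally $\E\xi\le0$, because the walk is not positively divergent.
\end{proof}

\footnotesize
\begin{thebibliography}{99}

\bibitem{Aar} J.~Aaronson. \emph{An Introduction to Infinite Ergodic Theory}. American Mathematical Society, 1997.

\bibitem{ABI} G.~Alsmeyer, D.~Buraczewski, and A.~Iksanov. Null recurrence and transience of random difference equations in the contractive case. \emph{J. Appl. Probab.}, 54, 2017. arXiv:1612.02148.

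\bibitem{AI} G.~Alsmeyer and A.~Iksanov. Recurrence and transience of random difference equations in the critical case. arXiv:2105.04994.

\bibitem{AIM} G.~Alsmeyer, A.~Iksanov, and M.~Meiners. Power and exponential moments of the number of visits and related quantities for perturbed random walks. \emph{J. Theoret. Probab.}, 28:1--40, 2015. arXiv:1111.4159.

\bibitem{AsIM} S.~Aspandiiarov, R.~Iasnogorodski, and M.~Menshikov. Passage-time moments for nonnegative stochastic processes and an application to reflected random walks in a quadrant. \emph{Ann. Probab.}, 24:932--960, 1996.

\bibitem{Bil} P.~Billingsley. \emph{Probability and Measure}. 3rd edn., Wiley, 1995.

\bibitem{Bur} D.~L. Burkholder. Distribution function inequalities for martingales. \emph{Ann. Probab.}, 1:19--42, 1973.

\bibitem{DHKW} D.~Denisov, G.~Hinrichs, M.~Kolb, and V.~Wachtel. Persistence of autoregressive sequences with logarithmic tails. arXiv:2203.14772.

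\bibitem{DKW} D.~Denisov, D.~Korshunov, and V.~Wachtel. Potential analysis for positive recurrent Markov chains with asymptotically zero drift: power-type asymptotics. \emph{Stoch. Process. Appl.}, 123:3027--3051, 2013.

\bibitem{Fel} W.~Feller. \emph{An Introduction to Probability Theory and Its Applications}, Vol.~II. 2nd edn., Wiley, 1971.

\bibitem{Grz} T.~Grzywny. First exit times from a bounded interval for L\'evy processes. arXiv:1911.05022.

\bibitem{HJ} J.~Hoffmann-J{\o}rgensen. Sums of independent Banach space valued random variables. \emph{Studia Math.}, 52:159--186, 1974.

\bibitem{Iks} A.~Iksanov. \emph{Renewal Theory for Perturbed Random Walks and Similar Processes}. Birkh\"auser, 2016.

\bibitem{IK} A.~Iksanov and O.~Kondratenko. Limit theorems for globally perturbed random walks. arXiv:2501.02123.

\bibitem{KM} H.~Kesten and R.~A. Maller. Two renewal theorems for general random walks tending to infinity. \emph{Probab. Theory Related Fields}, 106:1--38, 1996.

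\bibitem{Lam} J.~Lamperti. Criteria for stochastic processes II: passage-time moments. \emph{J. Math. Anal. Appl.}, 7:127--145, 1963.

\bibitem{Pru} W.~E. Pruitt. The growth of random walks and L\'evy processes. \emph{Ann. Probab.}, 9:948--956, 1981.

\bibitem{Ras} B.~Rashytov. Power moments of first passage times for some oscillating perturbed random walks. \emph{Theory Stoch. Process.}, 23(39)(1):93--97, 2018.

\bibitem{Spi} F.~Spitzer. \emph{Principles of Random Walk}. 2nd edn., Springer, 1976.

\bibitem{Zer} M.~P.~W. Zerner. Recurrence and transience of contractive autoregressive processes and related Markov chains. \emph{Electron. J. Probab.}, 23, 2018. arXiv:1608.01394.

\end{thebibliography}
\end{document}
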